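\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn-non}{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cW}{\mathcal{W}}

\title{Extremal number of graphs from right-angled complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The even cycle theorem of Bondy and Simonovits states that $\ex(n,C_{2k})=O(n^{1+1/k})$. We extend it, for every $k\ge 2$, from one polygon to whole complexes of polygons.
\begin{enumerate}
\item Every finite subgraph $H$ of a simply connected polygonal complex with simple triangle-free links and even faces of length at least $2k$ satisfies $\ex(n,H)=O(n^{1+1/k})$. The complex need not be planar or symmetric.
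\item In particular, this bound holds for finite pieces of the regular tiling by $2k$-gons with $q\ge4$ tiles at each vertex, and it is tight for $k=2,3,5$. This solves a problem of Gao, Janzer, Liu and Xu on tilings of the hyperbolic plane.
\item For $k\ge 3$, the bound holds more generally for all graphs obtained from an edge by repeatedly taking a prism and subdividing its top edges into paths of length $2k-3$.
\end{enumerate}
The main tool is a nested sequence of subgraphs, each with a constant proportion of the edges of the host, in which prescribed paths of length three can always be closed into cycles.
\end{abstract}

\section{Introduction}
The \emph{extremal number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. When $H$ is bipartite, even its order of magnitude is rarely known; see the survey~\cite{FS13}. One of the basic results of the area is the theorem of Bondy and Simonovits~\cite{BS74} that
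\[
\ex(n,C_{2k})=O(n^{1+1/k}).
\]
This is tight for $k=2,3,5$ \cite{Benson,Brown,ERS}, and it is not known to be improvable by more than a constant factor for any $k$.

It is natural to ask which larger graphs appear at the same density. Faudree and Simonovits~\cite{FS83} proved the same bound for the theta graph $\theta_{k,t}$, which consists of $t$ internally disjoint paths of length $k$ with common endpoints. For even $k$, Janzer~\cite{Janzer} proved it for every graph obtained from a multigraph by replacing the edges with paths of length $k$. Gluing graphs along a vertex or an edge was studied in~\cite{DGL,JLY}. All of these constructions rely on long paths of degree-two vertices or on small cuts.

A tiling has neither, and there the known results concern only squares and hexagons. Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} showed that the square grid has extremal number $\Theta(n^{3/2})$. Wang and Yang~\cite{WY} extended this to a class containing all products of two trees. Gao, Janzer, Liu and Xu~\cite{GJLX} showed that the honeycomb has extremal number $\Theta(n^{4/3})$, and they asked about tilings of the hyperbolic plane.

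In this paper we give a local geometric condition which guarantees the Bondy--Simonovits bound for polygons of every even length.

\subsection{Right-angled complexes}
\begin{defn-non}
A \emph{polygonal complex} $X$ is a connected simple graph, possibly infinite, together with a set of its cycles, called \emph{faces}. It is \emph{simply connected} if gluing a disc along every face gives a simply connected space. Two consecutive edges of a face form a \emph{corner}. The \emph{link} of a vertex $v$ is the multigraph whose vertices are the edges at $v$, with one edge for each face through $v$, joining the two edges of its corner at $v$. We call $X$ \emph{right-angled} if no link has a multiple edge or a triangle.
\end{defn-non}

The name reflects the fact that, if every corner is given angle $\pi/2$, then no vertex has positive curvature. Our main result is the following.

\begin{theorem}\label{thm:main}
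Let $k\ge2$, and let $X$ be a simply connected right-angled polygonal complex in which every face has even length at least $2k$. Then every finite subgraph $H$ of $X$ satisfies
\[
\ex(n,H)=O_H(n^{1+1/k}).
\]
If $k\in\{2,3,5\}$ and $H$ contains a $2k$-cycle, then $\ex(n,H)=\Theta_H(n^{1+1/k})$.
\end{theorem}

The second assertion follows from the first and the lower bounds for even cycles. For other values of $k$, a better bound for such an $H$ would improve the even cycle theorem itself.

Apart from the condition on girth, the links are arbitrary. For example, the theorem applies to Bourdon's hyperbolic buildings~\cite{Bourdon} with even chambers, whose links are complete bipartite. It also applies to the Cayley graph of any Coxeter group in which the pairs of generators with $m_{st}<\infty$ form a triangle-free graph, with $k=\min m_{st}$.

For $k=2$ the theorem covers all CAT(0) square complexes, whose graphs are exactly the cube-free median graphs~\cite{Chepoi}. Here we obtain an explicit constant.

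\begin{theorem}\label{thm:square}
If $H$ is the graph of a simply connected right-angled complex with $h$ vertices whose faces have even length, then $\ex(n,H)\le hn^{3/2}$.
\end{theorem}

\subsection{Tilings of the hyperbolic plane}
Let $\{2k,q\}$ denote the regular tiling by $2k$-gons with $q$ tiles at each vertex. For $k\ge2$ and $q\ge4$ it is a tiling of the hyperbolic plane, except that $\{4,4\}$ is the square grid. Its links are $q$-cycles, so Theorem~\ref{thm:main} applies.

\begin{cor}\label{cor:tiling}
Let $k\ge2$ and $q\ge4$. Every finite subgraph $H$ of $\{2k,q\}$ satisfies $\ex(n,H)=O_H(n^{1+1/k})$. This is tight if $k\in\{2,3,5\}$ and $H$ contains a tile.
\end{cor}

The two tilings proposed in~\cite{GJLX} are the order-$5$ square tiling $\{4,5\}$ and the order-$6$ hexagonal tiling $\{6,6\}$. Their finite pieces thus have extremal numbers $\Theta(n^{3/2})$ and $\Theta(n^{4/3})$, respectively. Tilings by decagons give new graphs with extremal number $\Theta(n^{6/5})$.

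\subsection{Subdivided prisms}
For $k\ge3$ we deduce Theorem~\ref{thm:main} from a statement that involves no topology.

\begin{defn-non}
To \emph{attach a $k$-strip} to a graph is to do the following. Choose a subgraph $D$, the \emph{base}. For each $u\in V(D)$, add a new vertex $u'$ and the edge $uu'$. For each $uv\in E(D)$, add a path from $u'$ to $v'$ of odd length at least $2k-3$, called an \emph{ear}. The internal vertices of an ear are new and lie on no other ear.
\end{defn-non}

In other words, we build the prism $D\square K_2$ on top of $D$ and subdivide its top edges, so that every side face is an even cycle of length at least $2k$.

\begin{theorem}\label{thm:strip}
Let $k\ge3$ and $1/k\le\alpha<1$. Let $H_0$ be a bipartite graph without isolated vertices and with maximum degree at most $2$ on one side, and suppose that $\ex(n,H_0)=O(n^{1+\alpha})$. If $H$ is obtained from $H_0$ by successively attaching finitely many $k$-strips, then $\ex(n,H)=O_H(n^{1+\alpha})$.
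\end{theorem}

Taking $H_0=K_2$ gives the bound $O(n^{1+1/k})$. The condition $k\ge3$ is needed, since attaching $2$-strips produces all hypercubes.

The honeycomb is embedded in~\cite{GJLX} by shifting a long path across it. This requires that every short window of the path can be replaced, and we do not know how to guarantee that for longer polygons. Instead, we show that a constant proportion of the paths of length three can be closed into cycles of every required length. We then give each vertex a bounded set of neighbors, its \emph{anchors}, so that on a constant proportion of the edges \emph{every} path anchor--edge--anchor can be closed. Iterating gives one subgraph for each strip.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:geometry} we decompose right-angled complexes into strips. Section~\ref{sec:squares} treats $k=2$, and Section~\ref{sec:long} treats $k\ge3$. Some open problems are given in Section~\ref{sec:conclude}.

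\section{Preliminaries}\label{sec:prelim}
{\bf\noindent Notations.}
We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of $v$, and $e(G)$ for the number of edges of $G$. The length of a path is its number of edges, and an \emph{$i$-path} is a path of length $i$. When we count paths, we regard them as sequences of distinct vertices, so a path and its reverse are counted separately.

\smallskip
A graph is \emph{$\Lambda$-almost regular} if its maximum degree is at most $\Lambda$ times its minimum degree. We use the Jiang--Seiver form of a lemma of Erd\H{o}s and Simonovits~\cite{ES70}.

\begin{lemma}[\cite{JS}]\label{lem:regular}
Let $0<\alpha<1$, $c\ge1$ and $\Lambda=20\cdot2^{1/\alpha^2+1}$. If $N$ is sufficiently large in terms of $\alpha$, then every $N$-vertex graph with at least $cN^{1+\alpha}$ edges has a $\Lambda$-almost regular subgraph with $n\ge N^{\frac{\alpha-\alpha^2}{2+2\alpha}}$ vertices and at least $\frac{2c}{5}n^{1+\alpha}$ edges.
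\end{lemma}

A \emph{square complex} is a polygonal complex whose faces all have length $4$. By Gromov's link condition, a simply connected right-angled square complex is CAT(0). We need two standard facts about such complexes. The first says that a hyperplane neither crosses nor touches itself~\cite{Sageev,HW}. The second says that a local isometry into a CAT(0) complex is an embedding; see \cite[Section~2.2]{HW} and \cite[Proposition~II.4.14]{BH}. A map between complexes is \emph{combinatorial} if it sends vertices, edges and faces bijectively onto vertices, edges and faces, one cell at a time.

\begin{lemma}\label{lem:cat0}
Let $Y$ be a simply connected right-angled square complex.
\begin{enumerate}[(i)]
\item Let \emph{parallelism} be the equivalence relation on edges generated by being opposite sides of a square. Then distinct parallel edges have no common vertex.
\item Let $Z$ be a finite square complex and let $\varphi:Z\to Y$ be a combinatorial map. If $\varphi$ maps the link of every vertex isomorphically onto an induced subgraph of the link of its image, then $\varphi$ is injective.
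\end{enumerate}
\end{lemma}

Given a polygonal complex $X$, form the square complex $X^\square$ by joining the center of each face to the midpoints of its edges. The original vertices keep their links. The link of the midpoint of an edge lying in $m$ faces is $K_{2,m}$, and the link of the center of a face of length $\ell$ is $C_\ell$. Thus, if $X$ is as in Theorem~\ref{thm:main}, then Lemma~\ref{lem:cat0} applies to $X^\square$.

\section{Decomposing a complex into strips}\label{sec:geometry}
The next lemma is a polygonal version of the convex expansion procedure for median graphs~\cite{Mulder}. Call a subgraph \emph{straight} if no two of its edges form a corner.

\begin{lemma}\label{lem:decompose}
Let $k$, $X$ and $H$ be as in Theorem~\ref{thm:main}. There are finite subcomplexes $K_0\subset K_1\subset\dots\subset K_s$ of $X$ such that $K_0$ is a vertex, $H\subseteq K_s$, and each $K_{i+1}$ is obtained from $K_i$ by attaching a $k$-strip with a connected straight base. The new faces of $K_{i+1}$ are the cycles formed by an ear and the corresponding path $u'uvv'$.
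\end{lemma}

\begin{proof}
Call a finite connected subcomplex $K$ \emph{convex} if every face of $X$ which has a corner in $K$ belongs to $K$. Equivalently, the links of $K$ are induced subgraphs of the links of $X$. A single vertex is convex.

Let $K$ be convex, and let $f$ be an edge outside $K$ with an endpoint $w\in K$. We will attach a strip of the required kind and obtain a convex subcomplex containing $f$. This suffices, since we may enlarge $H$ to a finite connected subgraph, start at one of its vertices, and absorb its edges one by one.

A \emph{flag} is a pair $(u,g)$, where $u\in V(K)$ and $g$ is an edge at $u$ which is not in $K$. Declare flags $(u,g)$ and $(v,g')$ to be related if $uv\in E(K)$ and $g,uv,g'$ are consecutive edges of a face. Consider the class of $(w,f)$ under the equivalence relation that this generates. For related flags, the half of $g$ at $u$ and the half of $g'$ at $v$ are parallel in $X^\square$, because both are parallel to the edge from the midpoint of $uv$ to the center of the face. By Lemma~\ref{lem:cat0}(i), the class has at most one flag at each vertex. Write it as $\{(u,g_u):u\in U\}$.

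Let $D$ be the graph on $U$ whose edges are those $e=uv\in E(K)$ for which $g_u,e,g_v$ are consecutive edges of a face $F_e$. This face is unique, as links have no multiple edges. By construction $D$ is connected. It is straight, since two edges of $D$ forming a corner at $u$ would form a triangle with $g_u$ in the link of $u$. We also have the following property.
\begin{equation}\label{eq:star}
\text{If $u\in U$ and $e=uv\in E(K)$ forms a corner with $g_u$, then $e\in E(D)$.}
\end{equation}
Indeed, the face with this corner is not in $K$. By convexity, its other edge at $v$ is not in $K$ either, and so it gives a flag related to $(u,g_u)$.

Now form an abstract complex $K^+$ by attaching to $K$ a strip with base $D$. The ear of $e$ has length $|F_e|-3$, and we add the resulting cycle as a face. There is a combinatorial map $\varphi:K^+\to X$ which is the identity on $K$, sends $uu'$ to $g_u$, and sends the new face of $e$ to $F_e$. We check that it maps each link isomorphically onto an induced subgraph.
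\begin{itemize}
\item At a vertex of $K$ outside $U$, the link is unchanged.
\item At $u\in U$, the link gains one vertex $uu'$, joined to the edges of $D$ at $u$. Its image $g_u$ is not in $K$, so the map is injective. The image is induced by~\eqref{eq:star}.
\item At $u'$, the link is a star with center $uu'$ and one leaf for each edge $e$ of $D$ at $u$. The corresponding faces $F_e$ are distinct and all contain $g_u$. Since the link of $\varphi(u')$ has no multiple edge or triangle, the leaves are sent to distinct, pairwise non-adjacent neighbors of $g_u$.
\item At an internal vertex of an ear, the link is a single edge.
\end{itemize}
The same property then holds for the induced map $(K^+)^\square\to X^\square$. At a midpoint it embeds some $K_{2,m'}$ in some $K_{2,m}$, preserving the side of size two, and at a center it is an isomorphism. By Lemma~\ref{lem:cat0}(ii), $\varphi$ is injective. Its image is a convex subcomplex containing $f$, as required.
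\end{proof}

\section{Squares: Proof of Theorem~\ref{thm:square}}\label{sec:squares}
Consider a finite square complex. A \emph{square step} chooses a connected straight subgraph $D$, and adds a disjoint copy $D'$ of $D$, the edges $cc'$ for $c\in V(D)$, and the squares $pcc'p'$ for $pc\in E(D)$.

\begin{lemma}\label{lem:squares}
Let $L$ be an $h$-vertex complex obtained from a vertex by square steps. Every graph $G$ with at most $n$ vertices and minimum degree $\delta\ge h\sqrt n$ contains the graph of $L$.
\end{lemma}

We use the conditional resampling method and the collision estimate of Wang and Yang~\cite{WY}, which build on~\cite{CKLL}. What is needed in addition is a family of walks in $L$ whose distribution is preserved by every square step.

\begin{proof}
Orient the edges as they are created: $cc'$ is directed from $c$ to $c'$, and $D'$ is oriented like $D$. This orientation has no directed cycle. We claim that any two edges entering the same vertex form a corner. Suppose that this holds before a step. Then the base $D$, being straight, has all in-degrees at most one. As it is connected and has no directed cycle, it is a tree directed away from a root $r$. The only edges entering a new vertex $c'$ are therefore $cc'$ and, if $c$ has parent $p$ in $D$, the edge $p'c'$. These form a corner, and no new edge enters an old vertex. The claim follows by induction.

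A \emph{tent} is a walk which follows a straight directed path to a vertex, its \emph{top}, and then follows a straight directed path backwards from that vertex. Either path may be trivial. If neither is, we require that their last edges differ.

A \emph{stationary walk} in $G$ starts at a vertex chosen with probability proportional to its degree, and moves to a uniformly random neighbor at each step. Reverses and subwalks of a stationary walk are stationary. Conditional on all other vertices of the walk, an internal vertex lying between $x$ and $z$ has a distribution $\pi(\cdot\mid x,z)$ that depends only on $x$ and $z$. Namely, it is the common neighbor $w$ of $x$ and $z$ with probability proportional to $1/d_G(w)$.

We define a random homomorphism $\varphi:L\to G$. The initial vertex is chosen with probability proportional to degree. In a step with base $D$ and root $r$, first let $\varphi(r')$ be a uniformly random neighbor of $\varphi(r)$. Then go through $D$ away from $r$. If $c$ has parent $p$, sample $\varphi(c')$ from $\pi(\cdot\mid\varphi(c),\varphi(p'))$, using fresh randomness. This is possible because $\varphi(p)$ is a common neighbor of $\varphi(c)$ and $\varphi(p')$.

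\begin{claim}
The image of every tent is a stationary walk.
\end{claim}
\begin{poc}
Suppose that this holds before a step with base $D$. A tent whose top is an old vertex is an old tent. So consider a new top $c_m'$, where $r=c_0,c_1,\dots,c_m$ is a directed path in $D$. A straight directed path ending at $c_m'$ is of one of two kinds. It may be a final segment of $c_0'\cdots c_m'$. Otherwise it consists of an old straight directed path $Q$ ending at $c_m$, whose last edge is not $c_{m-1}c_m$, followed by the edge $c_mc_m'$. Hence every tent with top $c_m'$ is, up to reversal, a subwalk of $W_m$ for some such $Q$, where
\[
W_i=(Q,c_{m-1},\dots,c_i,c_i',c_{i-1}',\dots,c_0')\qquad(0\le i\le m).
\]
The walk $W_0$ is an old tent followed by the edge $rr'$, so $\varphi(W_0)$ is stationary. We obtain $W_{i+1}$ from $W_i$ by replacing $c_i$, which lies between $c_{i+1}$ and $c_i'$, with $c_{i+1}'$. Thus $\varphi(W_{i+1})$ arises from $\varphi(W_i)$ by resampling one vertex from its conditional distribution. It follows that every $\varphi(W_i)$ is stationary.
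\end{poc}

The proof of the claim also shows that $(\varphi(c),\varphi(p),\varphi(p'))$ is a stationary walk whenever $p$ is the parent of $c$ in a base. So the probability that $\varphi(c')$ equals the image of a given earlier vertex is at most
\[
\mathbb{E}\Big[\max_w\pi\big(w\mid\varphi(c),\varphi(p')\big)\Big]
=\sum_{x,z}\ \max_{w\in N_G(x)\cap N_G(z)}\frac1{2e(G)\,d_G(w)}
\le\frac{|V(G)|^2}{2e(G)\delta}\le\frac n{\delta^2},
\]
where the sum is over ordered pairs with a common neighbor. For the vertex $r'$, the corresponding probability is at most $1/\delta\le n/\delta^2$. Hence $\varphi$ fails to be injective with probability at most $\binom h2n/\delta^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square} and of Theorem~\ref{thm:main} for $k=2$]
Take the subcomplexes $K_0\subset\dots\subset K_s$ from Lemma~\ref{lem:decompose}. If a face of length $2m$ was attached along $u'uvv'$, cut it into a ladder of $m-1$ squares whose first rung is $uv$. Two original edges which form a corner of one of these squares also form a corner of the face, so all bases remain straight.

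Each strip now consists of one square step with the same base, followed by square steps whose bases are single rungs. Hence $K_s$ is a spanning subgraph of a complex $L$ as in Lemma~\ref{lem:squares}. Let $h=|V(K_s)|$. An $n$-vertex graph with at least $hn^{3/2}$ edges has a subgraph of minimum degree at least $h\sqrt n$, so it contains $K_s$, and therefore $H$. In the setting of Theorem~\ref{thm:square}, $K_s$ has the same vertex set as $H$.
\end{proof}

\section{Longer polygons: Proof of Theorem~\ref{thm:strip}}\label{sec:long}
Throughout this section, $k\ge3$ and $H_0\subset H_1\subset\dots\subset H_s=H$, where each $H_{i+1}$ is obtained from $H_i$ by attaching a $k$-strip. Put
\[
h=|V(H)|\ge2\qquad\text{and}\qquad\varepsilon=\frac1{100h}.
\]
Attaching a strip preserves bipartiteness. Let $A\cup B$ be a bipartition of $H$ in which the vertices of $B\cap V(H_0)$ have degree at most $2$ in $H_0$.

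Given a host graph $G$ and an integer $T\ge2$, call a pair of distinct vertices \emph{light} if it has fewer than $T$ common neighbors in $G$, and \emph{heavy} otherwise. As for the honeycomb in~\cite{GJLX}, we treat heavy pairs separately. Our dichotomy is different, however: either almost all pairs in some large set are heavy, or light pairs are dense in every large set.

\subsection{A set in which almost all pairs are heavy}
In the first case a greedy embedding works.

\begin{lemma}\label{lem:heavy}
Let $\rho>0$, $\rho d\ge10h$ and $T\ge h+10h^2/\rho$. Let $G$ have maximum degree at most $d$. If some set $R$ of at least $\rho d$ vertices contains at most $\varepsilon|R|^2$ light pairs, then $G$ contains $H$.
\end{lemma}

\begin{proof}
Let $A^*$ be the set of vertices of $R$ which lie in at most $|R|/(10h)$ light pairs inside $R$. Then $|R\setminus A^*|\le20h\varepsilon|R|=|R|/5$. Let $B^*$ be the set of vertices of $G$ with at least $h$ neighbors in $A^*$. Call two vertices of $A^*$ \emph{linked} if they form a heavy pair and have at least $h$ common neighbors in $B^*$.

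Fix $x\in A^*$. There are at most $dh$ paths $xbz$ with $b\notin B^*$ and $z\in A^*$. Each $z\in A^*$ which forms a heavy pair with $x$ but is not linked to $x$ accounts for more than $T-h$ of them. So there are at most $dh/(T-h)\le|R|/(10h)$ such $z$, and $x$ is linked to all but at most $|R|/(5h)$ other vertices of $A^*$.

For $W\subseteq A^*$ with $|W|\le h$, let $Z(W)$ be the set of vertices of $A^*\setminus W$ linked to every vertex of $W$. Then
\[
|Z(W)|\ge\tfrac45|R|-\tfrac15|R|-h\ge\tfrac12|R|\ge5h.
\]

\begin{claim}\label{claim:radial}
Every $x\in W$ has at least $h$ neighbors which each have at least $h$ neighbors in $Z(W)$.
\end{claim}
\begin{poc}
Write $Z=Z(W)$. There are at least $T|Z|$ paths $xbz$ with $z\in Z$. The vertices $b$ with fewer than $h$ neighbors in $Z$ account for at most $dh\le2h|Z|/\rho$ of them. Every other $b$ accounts for at most $|Z|$, so there are at least $T-2h/\rho\ge h$ other vertices $b$.
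\end{poc}

We embed $H_0,\dots,H_s$ in turn, sending $A$ into $A^*$ and $B$ into $B^*$. We identify vertices with their images. Every choice below has at least $h$ candidates, so we can always take an unused one.

First send $A\cap V(H_0)$ to pairwise linked vertices, using the sets $Z(W)$. Each vertex of $B\cap V(H_0)$ can then be placed in $B^*$, by the definition of linked pairs if it has degree $2$, and by Claim~\ref{claim:radial} if it has degree $1$.

Now suppose that $H_i$ is embedded, and that the next strip has base $D$. For each $u\in V(D)\cap B$, choose $u'\in N_G(u)\cap A^*$. Let $W$ be the set of all vertices of $A$ embedded so far. For each $v\in V(D)\cap A$, use Claim~\ref{claim:radial} to choose $v'\in N_G(v)$ with at least $h$ neighbors in $Z(W)$. Note that $v'\in B^*$.

Finally, consider the ear of an edge $uv$ with $u\in B$ and $v\in A$. It has the form
\[
v'z_1b_1z_2\cdots z_mb_mu',
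\]
where $m\ge1$ because $k\ge3$. Choose $z_1\in N_G(v')\cap Z(W)$, and then $z_{t+1}\in Z(\{z_t,u'\})$ for $1\le t<m$. Since $u'\in W$, consecutive terms of $z_1,\dots,z_m,u'$ are linked, even when $m=1$. So we can choose $b_1,\dots,b_m$ in $B^*$. Doing this for every ear embeds $H_{i+1}$.
\end{proof}

\subsection{Closing paths of length three}
\begin{defn}
Two distinct vertices $x,y$ are \emph{joined} in a graph $F$ if the following holds. For every odd $\ell$ with $2k-3\le\ell\le h$ and every set $Z$ of at most $h$ vertices, $F$ contains an $\ell$-path from $x$ to $y$ with no internal vertex in $Z$.
\end{defn}

In the next lemma it is essential that $\eta$ does not depend on $T$. The classification of paths in Step~2 of the proof comes from the work of Conlon, Janzer and Lee~\cite{CJL} on subdivisions; see also~\cite{Janzer}.

\begin{lemma}\label{lem:close}
For every $0<\gamma<1$ there is $\eta=\eta(h,k,\gamma)\in(0,\gamma)$ such that the following holds for every $T\ge 2$, provided that $C$ is sufficiently large in terms of $h,k,\gamma,T$. Let $G$ be an $n$-vertex graph with maximum degree at most $d$, where $d\ge Cn^{1/k}$. Suppose that every set $R$ of at least $\gamma d/2$ vertices contains more than $\varepsilon|R|^2$ light pairs. Then every subgraph $F$ of $G$ with $e(F)\ge\gamma nd$ has at least $\eta nd^3$ paths of length $3$ whose endpoints are joined in $F$.
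\end{lemma}

\begin{proof}
Put
\[
\beta=\frac{\varepsilon\gamma}2,\qquad\eta_0=\gamma\Big(\frac\beta2\Big)^{k-1},\qquad\eta_1=\frac{\eta_0}{2k^2},\qquad\eta=\frac{\eta_1}2.
\]
All paths below lie in $F$. Call every $1$-path light, and call a $2$-path light if its endpoints form a light pair.

\medskip
\noindent\textbf{Step 1.} \emph{There are at least $\eta_0nd^k$ paths of length $k$ all of whose subpaths of length $2$ are light.}

Starting from $F$, suppose that some edge $vx$ is such that fewer than $\beta d$ current neighbors of $v$ form a light pair with $x$. Delete this edge, charge $x$ to $v$, and repeat for as long as possible. Let $R_v$ be the set of vertices charged to $v$. Counting each light pair in $R_v$ at the member that was charged first, we see that $R_v$ contains at most $\beta d|R_v|$ light pairs. If $|R_v|\ge\gamma d/2$, then this is at most $\varepsilon|R_v|^2$, contrary to our assumption.

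Thus fewer than $\gamma nd/2$ edges are deleted, and at least $\gamma nd$ paths of length $1$ remain. In the remaining graph, a path of length between $1$ and $k-1$ can be extended in at least $\beta d-k\ge\beta d/2$ ways so that its last $2$-path is light. This gives the required count.

\medskip
\noindent\textbf{Step 2.} \emph{Finding a critical length.}

Put $m=4h$, $T_2=T$ and $T_j=4mkT_{j-1}^2$ for $3\le j\le k$. For $j=3,\dots,k$ in turn, call a $j$-path \emph{admissible} if both of its subpaths of length $j-1$ are light. Call an admissible $j$-path \emph{light} if fewer than $T_j$ admissible $j$-paths have the same first and last vertices, and \emph{critical} otherwise. Every proper subpath of an admissible path, of positive length, is light. For $j\ge2$, there are fewer than $T_j$ light $j$-paths from one given vertex to another.

Since $d^k\ge C^kn$, at most $T_kn^2\le\eta_0nd^k/2$ of the paths from Step~1 are light. In each of the others, a shortest subpath of positive length which is not light has length at least $3$ and is critical. A given $j$-path lies in at most $kd^{k-j}$ paths of length $k$. Hence there is some $j$ with $3\le j\le k$ for which the number $M$ of critical $j$-paths satisfies
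\[
M\ge\eta_1nd^j.
\]

\noindent\textbf{Step 3.} \emph{Cleaning the critical paths.}

Starting with the family of all critical $j$-paths, perform the following deletions for as long as they remove something.
\begin{itemize}
\item If fewer than $T_j/4$ members go from $x$ to $y$, delete all of them.
\item If $1\le i<j$, and the members beginning with $p_0\cdots p_i$ have fewer than $m$ different next vertices, delete all of them.
\end{itemize}
At most $M/T_j$ ordered pairs are the endpoints of a critical $j$-path, so deletions of the first kind remove at most $M/4$ paths. For each $i$, there are at most $nd^i$ deletions of the second kind, and each removes at most $md^{j-i-1}$ paths. Together these remove at most $kmnd^{j-1}\le M/4$ paths, as $d\ge C$. The final family $\cW$ therefore has at least $M/2$ members. It has two further properties.
\begin{enumerate}[(P1)]
\item If $\cW$ has a member from $x$ to $y$, then for every set of at most $m$ vertices it has such a member with no internal vertex in that set.
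\item If $1\le i<j$ and $p_0\cdots p_i$ begins a member of $\cW$, then there are at least $m$ vertices $p$ such that $p_0\cdots p_ip$ begins a member of $\cW$.
\end{enumerate}
Property (P2) holds by construction. For (P1), note that a given vertex appears in a given internal position in at most $T_{j-1}^2$ members from $x$ to $y$, because it splits such a member into two light paths. So at most $m(j-1)T_{j-1}^2<T_j/4$ members from $x$ to $y$ are excluded.

\medskip
\noindent\textbf{Step 4.} \emph{If $p_0p_1p_2p_3$ begins a member of $\cW$, then $p_0$ and $p_3$ are joined in $F$.}

Let $\ell$ be odd with $2k-3\le\ell\le h$, and let $|Z|\le h$. Since $j\le k$, we can write $\ell=2j-3+2r$ with an integer $r\ge0$. We grow a path from $p_3$ to $p_0$. Call a vertex \emph{forbidden} if it lies in $Z\cup\{p_0\}$ or on the path built so far. There are always at most $2h+2<m$ forbidden vertices.

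By (P2), we can extend $p_0p_1p_2p_3$ one vertex at a time to a member $p_0p_1p_2p_3q_4\cdots q_j$ of $\cW$ in which no $q_i$ is forbidden. Our path starts as $p_3q_4\cdots q_j$, which is the single vertex $p_3$ if $j=3$. Its last vertex $t$ has the property that $\cW$ contains a member from $p_0$ to $t$.

We can lengthen the path by two while keeping this property. By (P1), take a member from $p_0$ to $t$ whose penultimate vertex $b$ is not forbidden. By (P2), we can replace the last vertex of this member by a vertex $t'$ that is not forbidden, and obtain another member of $\cW$. Append $b$ and $t'$ to our path.

After doing this $r$ times, use (P1) once more to take a member from $p_0$ to the current last vertex with no forbidden internal vertex, and traverse it backwards. The result is a path from $p_3$ to $p_0$ of length $(j-3)+2r+j=\ell$ with no internal vertex in $Z$. This completes Step~4.

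\medskip
Each $3$-path begins at most $d^{j-3}$ members of $\cW$. Hence at least $|\cW|/d^{j-3}\ge\eta nd^3$ paths of length $3$ have joined endpoints.
\end{proof}

\subsection{Anchors}
We now pass from a positive proportion of paths to all paths of a prescribed form. The argument is a variant of dependent random choice~\cite{FoxSud} in which a separate random choice is made at every vertex.

\begin{lemma}\label{lem:anchor}
Let $0<\eta<1$, and let $d$ be sufficiently large in terms of $h$ and $\eta$. Let $F$ be a graph with at most $n$ vertices and maximum degree at most $d$, in which at least $\eta nd^3$ paths of length $3$ have joined endpoints. Then there is a subgraph $F'\subseteq F$ with
\[
e(F')\ge\frac\eta8\Big(\frac\eta2\Big)^{h^2}nd,
\]
and a set $S_v\subseteq N_F(v)$ of size $h$ for each non-isolated vertex $v$ of $F'$, with the following property. For every edge $uv$ of $F'$, every vertex of $S_u$ is joined in $F$ to every vertex of $S_v$.
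\end{lemma}

\begin{proof}
For $uv\in E(F)$, let $J(uv)\le d^2$ be the number of joined pairs in $N_F(u)\times N_F(v)$. The sum of $J(uv)$ over all edges is at least $\eta nd^3/2$. Call an edge \emph{rich} if $J(uv)\ge\eta d^2/2$. As $e(F)\le nd/2$, the other edges contribute at most $\eta nd^3/4$ to the sum, so at least $\eta nd/4$ edges are rich. Both endpoints of a rich edge have degree at least $\eta d/2$.

At every non-isolated vertex $v$ of $F$, sample $h$ neighbors uniformly and independently, and let $S_v$ be the set of sampled vertices. Fix a rich edge $uv$. At least an $\eta/2$ proportion of $N_F(u)\times N_F(v)$ consists of joined pairs. By two applications of convexity, all $h^2$ sampled pairs are joined with probability at least $(\eta/2)^{h^2}$. The probability of a repeated sample at $u$ or at $v$ is at most $2h^2/(\eta d)\le\frac12(\eta/2)^{h^2}$.

Let $F'$ consist of the rich edges $uv$ for which $|S_u|=|S_v|=h$ and all pairs in $S_u\times S_v$ are joined. The expected number of edges of $F'$ is at least $\frac\eta4nd\cdot\frac12(\eta/2)^{h^2}$, so some outcome is as required.
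\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $\Lambda$ be given by Lemma~\ref{lem:regular}. Put $\gamma_0=1/(2\Lambda)$, and for $0\le i<s$ put
\[
\gamma_{i+1}=\frac{\eta^{(i)}}8\Big(\frac{\eta^{(i)}}2\Big)^{h^2},\qquad\text{where }\eta^{(i)}=\eta(h,k,\gamma_i)\text{ is given by Lemma~\ref{lem:close}.}
\]
Then $\gamma_0>\dots>\gamma_s>0$. Set $\rho=\gamma_s/2$ and $T=\lceil h+10h^2/\rho\rceil$. Finally, let $C$ be sufficiently large in terms of all these constants and of the implied constant in the bound for $\ex(n,H_0)$.

Apply Lemma~\ref{lem:regular} with $c=5C/4$. It suffices to find $H$ in a $\Lambda$-almost regular graph $G$ with $n$ vertices and maximum degree $d\ge Cn^\alpha\ge Cn^{1/k}$. Such a graph has at least $\gamma_0nd$ edges.

By Lemma~\ref{lem:heavy}, we may assume that every set $R$ of at least $\rho d$ vertices contains more than $\varepsilon|R|^2$ light pairs. Since $\rho\le\gamma_i/2$ for all $i$, we may apply Lemmas~\ref{lem:close} and~\ref{lem:anchor} alternately. This gives subgraphs
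\[
G=G_0\supseteq G_1\supseteq\dots\supseteq G_s\qquad\text{with}\qquad e(G_i)\ge\gamma_ind.
\]
It also gives, for $1\le i\le s$ and each non-isolated vertex $v$ of $G_i$, a set $S_v^i\subseteq N_{G_{i-1}}(v)$ of size $h$. For every edge $uv$ of $G_i$, all pairs in $S_u^i\times S_v^i$ are joined in $G_{i-1}$.

We show by induction on $i$ that $G_{s-i}$ contains $H_i$. For $i=0$, this holds because $e(G_s)\ge\gamma_sCn^{1+\alpha}>\ex(n,H_0)$. Suppose that $i<s$ and $H_i\subseteq G_{s-i}$, and let $D$ be the base of the next strip. Since $H_i$ has no isolated vertices, the set $S_u^{s-i}$ is defined for every $u\in V(D)$. For each such $u$ in turn, choose an unused vertex $u'\in S_u^{s-i}$. Then $uu'$ is an edge of $G_{s-i-1}$, and for every $uv\in E(D)$ the vertices $u'$ and $v'$ are joined in $G_{s-i-1}$. We can therefore add the ears one at a time in $G_{s-i-1}$, each with its prescribed length and with its interior avoiding all vertices used so far. This embeds $H_{i+1}$ in $G_{s-i-1}$. Taking $i=s$ gives $H\subseteq G$.
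\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge3$]
We may assume that $H$ has an edge. In Lemma~\ref{lem:decompose}, the subcomplex $K_1$ is then a single edge, and $K_s\supseteq H$ is obtained from it by attaching $k$-strips. Apply Theorem~\ref{thm:strip} with this edge as $H_0$ and $\alpha=1/k$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
Neither hypothesis on the complex in Theorem~\ref{thm:main} can simply be dropped. The deletion method gives $\ex(n,H)=\Omega(n^{2-(v-2)/(e-1)})$ for a graph with $v$ vertices and $e\ge 2$ edges, and this exponent exceeds $3/2$ when $e=2v$. The toroidal grid $C_{6}\square C_{6}$ has $e=2v$ and is right-angled, but it is not simply connected. The hypercube $Q_4$ with all its squares has $e=2v$ and is simply connected, but its links contain triangles.

Theorem~\ref{thm:strip} also gives tight results for values of $k$ where the order of $\ex(n,C_{2k})$ is unknown. Conlon~\cite{Conlon} proved that $\ex(n,\theta_{k,t})=\Omega(n^{1+1/k})$ when $t$ is large in terms of $k$. For even $k$, the graph $\theta_{k,t}$ has maximum degree $2$ on one side. Together with~\cite{FS83}, this yields the following.

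\begin{cor}
Let $k\ge4$ be even, and let $t$ be sufficiently large in terms of $k$. Every graph $H$ obtained from $\theta_{k,t}$ by attaching $k$-strips satisfies $\ex(n,H)=\Theta_H(n^{1+1/k})$.
\end{cor}

Several questions are not settled by our methods.
\begin{itemize}
\item \textbf{Three polygons at a vertex.} For $k\ge3$, nonpositive curvature allows triangles in links, and Theorem~\ref{thm:main} does not cover this case. Do finite pieces of $\{2k,3\}$ have extremal number $O(n^{1+1/k})$? For $k=3$ this is the honeycomb theorem of~\cite{GJLX}. The difficulty is that some faces have to be attached along two old edges, whereas a strip attaches each face along one.

\item \textbf{Arbitrary starting graphs.} The degree condition on $H_0$ in Theorem~\ref{thm:strip} is used only in Lemma~\ref{lem:heavy}. It would be interesting to know whether the theorem holds for every bipartite $H_0$.

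\item \textbf{Positive curvature.} The cube is a simply connected square complex whose links are triangles. Our results say nothing about it, and its extremal number is still only known to lie between $\Omega(n^{3/2})$ and $O(n^{8/5})$~\cite{ES70}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Benson} C.~T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.}, 18:1091--1094, 1966.
\bibitem{BS74} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B}, 16:97--105, 1974.
\bibitem{Bourdon} M.~Bourdon. Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow. \emph{Geom. Funct. Anal.}, 7:245--268, 1997.
\bibitem{BJST} D.~Brada\v{c}, O.~Janzer, B.~Sudakov and I.~Tomon. The Tur\'an number of the grid. \emph{Bull. Lond. Math. Soc.}, 55:194--204, 2023.
\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
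\bibitem{Brown} W.~G. Brown. On graphs that do not contain a Thomsen graph. \emph{Canad. Math. Bull.}, 9:281--285, 1966.
\bibitem{Chepoi} V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. in Appl. Math.}, 24:125--179, 2000.
\bibitem{Conlon} D.~Conlon. Graphs with few paths of prescribed length between any two vertices. \emph{Bull. Lond. Math. Soc.}, 51:1015--1021, 2019.
\bibitem{CJL} D.~Conlon, O.~Janzer and J.~Lee. More on the extremal number of subdivisions. \emph{Combinatorica}, 41:465--494, 2021.
\bibitem{CKLL} D.~Conlon, J.~H. Kim, C.~Lee and J.~Lee. Some advances on Sidorenko's conjecture. \emph{J. Lond. Math. Soc.}, 98:593--608, 2018.
\bibitem{DGL} Z.~Dong, J.~Gao and H.~Liu. Bipartite Tur\'an problems via graph gluing. arXiv:2501.12953.
\bibitem{ERS} P.~Erd\H{o}s, A.~R\'enyi and V.~T. S\'os. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.}, 1:215--235, 1966.
\bibitem{ES70} P.~Erd\H{o}s and M.~Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial Theory and its Applications I}, pages 377--390. North-Holland, 1970.
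\bibitem{FS83} R.~J. Faudree and M.~Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica}, 3:83--93, 1983.
\bibitem{FoxSud} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.
\bibitem{FS13} Z.~F\"uredi and M.~Simonovits. The history of degenerate (bipartite) extremal graph problems. In \emph{Erd\H{o}s Centennial}, pages 169--264. Springer, 2013.
\bibitem{GJLX} J.~Gao, O.~Janzer, H.~Liu and Z.~Xu. Extremal number of graphs from geometric shapes. arXiv:2303.13380.
\bibitem{HW} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.
\bibitem{Janzer} O.~Janzer. The extremal number of longer subdivisions. \emph{Bull. Lond. Math. Soc.}, 53:108--118, 2021.
\bibitem{JS} T.~Jiang and R.~Seiver. Tur\'an numbers of subdivided graphs. \emph{SIAM J. Discrete Math.}, 26:1238--1255, 2012.
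\bibitem{JLY} Z.~Jin, S.~Longbrake and L.~Yepremyan. Supersaturation via edge-gluing. arXiv:2507.16804.
\bibitem{Mulder} H.~M. Mulder. The structure of median graphs. \emph{Discrete Math.}, 24:197--204, 1978.
\bibitem{Sageev} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.}, 71:585--617, 1995.
\bibitem{WY} L.~Wang and C.~Yang. The Tur\'an number of the Cartesian product of trees via star-flip. arXiv:2607.28295.
\end{thebibliography}

\end{document}
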